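\documentclass[11pt]{amsart}
\usepackage{amssymb, geometry, hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\divi}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[The minimal volume of non-klt stable surfaces]{A short proof of the minimal volume theorem for non-klt stable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

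\subjclass[2020]{14J29, 14B05, 14E30}
\keywords{stable surface, minimal volume, pseudo-effective threshold, canonical ring}

\begin{abstract}
J.~Liu and W.~Liu proved that a projective log canonical surface which is not klt and has ample canonical divisor has volume at least $\frac1{825}$, and that exactly one surface attains this bound. Their proof rests on a computer-assisted gap theorem of J.~Liu and Shokurov, and on the classification of K3 surfaces with an automorphism of order $11$. We give a proof that uses neither. We derive the gap by hand from the Riemann--Roch theorem, and obtain uniqueness by writing down the canonical ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The volume of a projective log canonical (lc) surface $X$ with ample canonical divisor is the rational number $K_X^2$. Alexeev \cite{Ale94} showed that these numbers satisfy the descending chain condition, so every non-empty class of such surfaces has a smallest volume. For the class of surfaces that are not klt, Alexeev and W.~Liu placed it between $\frac1{86436}$ and $\frac1{462}$ \cite{AL19a, AL19b}. J.~Liu and W.~Liu then found the exact value.

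\begin{thm}[{\cite[Theorem 1.1]{LL23}}]\label{thm: main}
Let $X$ be a projective lc surface such that $K_X$ is ample and $X$ is not klt. Then $K_X^2\geq\frac1{825}$. The bound is attained, and equality holds if and only if $X$ is isomorphic to
\[
V=\{x_3^2+x_1x_2^3+x_0^7x_1^4+x_0x_1^5x_2=0\}\subset\PP(6,11,25,43).
\]
\end{thm}

Together with \cite{AL19b}, this shows that $\frac1{825}$ is the smallest accumulation point of the volumes of lc surfaces \cite[Corollary 1.2]{LL23}.

The proof in \cite{LL23} has two deep inputs. The lower bound depends on a theorem of J.~Liu and Shokurov \cite{LS23}: if $(X,B)$ is lc with $B$ reduced and $K_X+B$ nef and big, then the pseudo-effective threshold of $B$ equals $\frac{12}{13}$ or is at most $\frac{10}{11}$. That theorem is proved using the theory of complements, the orbifold Bogomolov inequality, and a computer search through configurations of singularities. The uniqueness depends in addition on the classification of K3 surfaces with a non-symplectic automorphism of order $11$.

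The purpose of this paper is to prove Theorem~\ref{thm: main} without these inputs. We use only general results: the minimal model theory of surfaces, the description of lc surface germs, the Riemann--Roch theorem, and the vanishing theorems of Kawamata--Viehweg and Bogomolov--Sommese. Nothing from \cite{LL23} or \cite{LS23} is assumed.

The main new point is the proof of the gap. A threshold above $\frac{10}{11}$ produces a pair $(Z,B)$ of Picard number one such that, for $L=K_Z+B$, the divisors $K_Z+jL$ with $1\leq j\leq10$ have no cohomology. We show that $B$ is rational and that $Z$ is Du Val away from $B$. Riemann--Roch then reads
\[
\sum_i\lfloor j\theta_i\rfloor=2j-1\qquad(2\leq j\leq10),
\]
with one fraction $\theta_i$ for each orbifold point of the boundary. These equations confine the $\theta_i$ to short intervals, and members of $|3L|$, $|4L|$ and $|5L|$ determine them exactly. For uniqueness, we lift the relation $z^2+y^3+x^7=0$ from the canonical ring of the $(2,3,7)$ orbifold line. Only one monomial can be added to it.

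Several ideas come from earlier work. The contraction at the nef threshold in Section~\ref{sec: 825}, the bound $\frac13$ used there, and the equation of $V$ are from \cite{LL23}. The statements of Theorem~\ref{thm: gap} and Proposition~\ref{prop: rank one} are contained in \cite{LS23}, and we deduce the former from the latter as is done there. Lifting sections from the boundary in order to bound volumes is in the spirit of \cite{Kol94}, and Lemma~\ref{lem: two curves} was suggested by \cite{Har69}. Our use of the logarithmic tangent bundle adapts a computation of Flenner and Zaidenberg \cite{FZ94}. Similar floor-function identities occur in the study of minimal log discrepancies of threefolds \cite{LX21}. The hypersurface of degree $42$ in Section~\ref{sec: 462} was found by Esser and Totaro \cite{ET23}, and a related ring is computed in \cite{ALS25}. Finally, J.~Liu and Shao \cite{LSh26} identify another extremal surface by explicit sections and a comparison of volumes, as we do in our last step.

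Section~\ref{sec: prelim} collects the local facts and cohomological formulas that we need. Section~\ref{sec: gap} proves the gap theorem, and Section~\ref{sec: 462} computes the log canonical ring that governs the equality case. In Section~\ref{sec: 825} we examine $V$ and prove Theorem~\ref{thm: main}.

\section{Preliminaries}\label{sec: prelim}

The ground field is $\CC$, and surfaces are normal and projective. We follow the terminology of \cite{KM98}, except that $a(F,X,B)$ denotes the \emph{log} discrepancy. A klt surface has quotient singularities, so it is $\QQ$-factorial. For a Weil divisor $M$ on $Y$, we write $H^i(M)$, $h^i(M)$ and $\chi(M)$ for the invariants of the reflexive sheaf $\sO_Y(M)$, and we set $R(Y,M)=\bigoplus_{m\geq0}H^0(mM)$. The fractional part of a real number $t$ is $\{t\}$.

\subsection{Singularities of surface pairs}

\begin{defn}
A \emph{nodal pair} $(Y,E)$ consists of a klt surface $Y$ and a reduced divisor $E$ such that
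\begin{itemize}
\item the singularities of $E$ are nodes, and $Y$ is smooth at these nodes;
\item at each singular point of $Y$ on $E$, the pair is analytically isomorphic to the quotient $(\CC^2_{x,y},\{y=0\})/\frac1n(1,q)$, with $0<q<n$ and $\gcd(n,q)=1$.
\end{itemize}
The latter points $p_1,\dots,p_r$ are the \emph{orbifold points}. We write $n_i,q_i$ for the integers attached to $p_i$, and call $n_i$ its \emph{order}.
\end{defn}

Let $(Y,E)$ be a nodal pair and $L=K_Y+E$. At an orbifold point, the image $\Gamma$ of $\{x=0\}$ generates the local class group $\ZZ/n\ZZ$, and locally
\begin{equation}\label{eq: local}
L\sim-\Gamma,\qquad E\sim q\Gamma,\qquad \Gamma\cdot E=\tfrac1n.
\end{equation}
In particular, $mL$ is Cartier at $p_i$ if and only if $n_i\mid m$, and
\begin{equation}\label{eq: E2}
E^2\equiv\sum_i\frac{q_i}{n_i}\pmod\ZZ.
\end{equation}
The blow-up with weights $\frac1n(1,q)$ extracts a divisor of log discrepancy $\frac1n$ with respect to $(Y,E)$.

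Adjunction gives $L|_E=K_E+\sum(1-\frac1{n_i})p_i$. If $E$ is connected of arithmetic genus $g$, then
\begin{equation}\label{eq: adjunction}
L\cdot E=2g-2+\sum_i\left(1-\frac1{n_i}\right).
\end{equation}
We recall the elementary properties of this expression, familiar from Hurwitz's bound on automorphism groups.
\begin{enumerate}
\item[(H1)] It vanishes exactly when $g=1$ and $r=0$, or $g=0$ and the orders are $(2,2,2,2)$, $(2,4,4)$, $(3,3,3)$ or $(2,3,6)$.
\item[(H2)] If it is positive, then it is at least $\frac1{42}$, with equality only for $g=0$ and orders $(2,3,7)$.
\item[(H3)] If it is positive and all orders are at most $5$, then it is at least $\frac1{20}$.
\end{enumerate}

\begin{lem}\label{lem: nodal model}
Let $(X,B)$ be an lc surface pair with $B$ reduced, possibly zero. There is a birational morphism $f\colon Y\to X$, dominated by the minimal resolution, with the following properties: for $E=f_*^{-1}B+\Exc(f)$ the pair $(Y,E)$ is nodal, $K_Y+E=f^*(K_X+B)$, and $K_Y$ is $f$-nef.
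\end{lem}

We call $(Y,E)$ the \emph{nodal model} of $(X,B)$.

\begin{proof}
On the minimal resolution $W$, write the pullback of $K_X+B$ as $K_W+B_W$. By the description of lc germs \cite[Theorems 4.7 and 4.15]{KM98}, the curve $\lfloor B_W\rfloor$ has only nodes. Moreover, each connected component of the union of the remaining exceptional curves either is the exceptional locus over a klt point outside $B$, or is a chain of smooth rational curves meeting $\lfloor B_W\rfloor$ once, transversally, in an end curve of the chain. Contract these components. The new singularities are rational, so the resulting surface $Y$ is projective \cite{Art62}. Since $K_W$ is nef over $X$, so is its pushforward $K_Y$.
\end{proof}

The next fact is well known; see \cite{Kuw99}.

\begin{lem}\label{lem: 5/6}
Let $Z$ be a klt surface and $B$ a reduced divisor. If $(Z,tB)$ is lc for some $t>\frac56$, then $(Z,B)$ is lc.
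\end{lem}

\begin{proof}
By \cite[Proposition 5.20]{KM98}, we may pass to a local cover that is \'etale in codimension one and assume that $Z$ is smooth. A singular point of $B$ other than a node has multiplicity at least $3$, or has the form $y^2=x^n$ with $n\geq3$. Its lc threshold is at most $\frac23$ in the first case, and is $\frac12+\frac1n\leq\frac56$ in the second.
\end{proof}

\subsection{Vanishing and Riemann--Roch}

Besides Serre duality, we use the following three theorems.
\begin{itemize}
\item \emph{Kawamata--Viehweg vanishing} \cite[Section 2.5]{KM98}. If $M$ is a nef and big $\QQ$-divisor on a smooth surface $W$, with simple normal crossing fractional part, then $H^i(K_W+\lceil M\rceil)=0$ for $i>0$. If $M$ is a nef and big Weil divisor on a klt surface $Y$, then $H^i(K_Y+M)=0$ for $i>0$.
\item \emph{Bogomolov--Sommese vanishing} \cite[Corollary 6.9]{EV92}. If $\Delta$ is a simple normal crossing divisor on a smooth surface $W$ and $A$ is a big divisor, then $H^0(\Omega^1_W(\log\Delta)\otimes\sO_W(-A))=0$.
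\item \emph{Riemann--Roch} \cite{Bla95}. For a Weil divisor $M$ on a klt surface $Y$,
\[
\chi(M)=\chi(\sO_Y)+\tfrac12M\cdot(M-K_Y)+\sum_pc_p(M).
\]
Here $c_p(M)$ depends only on the analytic germ at $p$ and the local class of $M$, and vanishes if $M$ is Cartier at $p$.
\end{itemize}

Let $M$ be a Weil divisor on a nodal pair $(Y,E)$. Up to linear equivalence, its support contains no component and no node of $E$. The local intersection numbers then define a $\QQ$-divisor $M|_E$ on $E$.

\begin{lem}\label{lem: restriction}
Let $(Y,E)$ be a nodal pair and $L=K_Y+E$. For every Weil divisor $M$ there is an exact sequence
\[
0\to\sO_Y(M-E)\to\sO_Y(M)\to\sO_E(\lfloor M|_E\rfloor)\to0.
\]
If $L$ is nef and big and $m\geq2$, then the following restriction map is surjective:
\begin{equation}\label{eq: restriction}
H^0(mL)\longrightarrow H^0\Big(E,\,mK_E+\sum_i\big\lfloor m(1-\tfrac1{n_i})\big\rfloor p_i\Big).
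\end{equation}
\end{lem}

\begin{proof}
Exactness has to be checked only at an orbifold point, where we may take $M=a\Gamma$ with $0\leq a<n$. Then $\sO_Y(M)$ is the invariant part of $x^{-a}\CC\{x,y\}$. Its quotient by $\sO_Y(M-E)$ is the invariant part of $x^{-a}\CC\{x\}$, which is $\CC\{x^n\}=\sO_E$. This agrees with $\lfloor\frac an\rfloor=0$. The last assertion follows from $H^1(K_Y+(m-1)L)=0$.
\end{proof}

\begin{lem}\label{lem: RR}
Let $(Y,E)$ be a nodal pair and $L=K_Y+E$. Suppose that $E$ is connected of arithmetic genus $0$, and that $Y$ has at most Du Val singularities outside $E$. Then there are rational numbers $\theta_i\in(0,1)$, with denominator $n_i$ in lowest terms, such that for all $j\in\ZZ$,
\[
\chi(-jL)-\chi(-(j-1)L)=1+jL^2-\sum_i\{j\theta_i\}.
\]
\end{lem}

\begin{proof}
We compute the local term at an orbifold point $p$ on a toric compactification $T$ of $\CC^2/\frac1n(1,q)$ that is smooth away from $p$. There $\Gamma$ closes up to a smooth rational curve, and $(T,\Gamma)$ is a nodal pair. The fractional part of $\Gamma|_\Gamma$ is $\theta p$, where $\theta=q'/n$ and $qq'\equiv1\pmod n$. Lemma~\ref{lem: restriction} gives
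\[
\chi(T,j\Gamma)-\chi(T,(j-1)\Gamma)=1+j\Gamma^2-\{j\theta\}.
\]
By Riemann--Roch, the left side equals $j\Gamma^2-\frac12(K_T+\Gamma)\cdot\Gamma+c_p(j\Gamma)-c_p((j-1)\Gamma)$. Since $(K_T+\Gamma)\cdot\Gamma=-1-\frac1n$, we find
\[
c_p(j\Gamma)-c_p((j-1)\Gamma)=\tfrac12\left(1-\tfrac1n\right)-\{j\theta\}.
\]
On $Y$, the divisor $-L$ is locally equivalent to $\Gamma$ at each orbifold point and is Cartier elsewhere. Hence
\[
\chi(-jL)-\chi(-(j-1)L)=jL^2-\tfrac12L\cdot E+\sum_i\left(\tfrac12\big(1-\tfrac1{n_i}\big)-\{j\theta_i\}\right),
\]
and we conclude by \eqref{eq: adjunction}.
\end{proof}

\section{The gap of pseudo-effective thresholds}\label{sec: gap}

This section gives a new proof of the following form of the theorem of J.~Liu and Shokurov \cite{LS23}.

\begin{thm}\label{thm: gap}
Let $(X,B)$ be an lc surface pair such that $X$ is klt, $B$ is reduced, and $K_X+B$ is nef and big.
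\begin{enumerate}
\item The divisor $K_X+\frac{12}{13}B$ is pseudo-effective.
\item If $0<(K_X+B)\cdot B<\frac1{20}$, then $K_X+\frac{10}{11}B$ is pseudo-effective.
\end{enumerate}
\end{thm}

The essential case is that of Picard number one.

\begin{prop}\label{prop: rank one}
Let $(Z,B)$ be an lc surface pair such that $Z$ is klt, $\rho(Z)=1$, $B$ is reduced, and $L=K_Z+B$ is ample. Suppose that $B\equiv kL$ with $k>11$. Then $k=13$, the pair $(Z,B)$ is plt, and the Cartier index of $L$ at every point is at most $5$.
\end{prop}

We first fix notation for its proof. Define the \emph{degree} of a divisor $M$ on $Z$ by $M\equiv(\deg M)L$. Since $\deg K_Z=1-k<-10$, the surface $Z$ is a klt del Pezzo surface, hence rational, and
\begin{equation}\label{eq: no sections}
H^0(K_Z+M)=0\quad\text{if }\deg M\leq10.
\end{equation}
For a reduced curve $C$, the space $H^1(\sO_C)$ embeds into $H^2(-C)=H^0(K_Z+C)^\vee$. Thus
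\begin{equation}\label{eq: tree}
H^1(\sO_C)=0\quad\text{if $C$ is reduced and }\deg C\leq10.
\end{equation}
In particular, every irreducible curve of degree at most $10$ is smooth and rational.

Let $f\colon(Y,E)\to(Z,B)$ be the nodal model, with orbifold points $p_1,\dots,p_r$, and put $L_Y=f^*L$. Since $Z$ is klt and $B$ is ample, $E=f^{-1}(B)$ is connected. Let $g$ be its arithmetic genus. For $1\leq m\leq11$, restriction gives an isomorphism
\begin{equation}\label{eq: plurigenera}
H^0(Z,mL)\cong H^0\Big(E,\,mK_E+\sum_i\big\lfloor m(1-\tfrac1{n_i})\big\rfloor p_i\Big).
\end{equation}
Indeed, its kernel $H^0(K_Y+(m-1)L_Y)$ embeds into $H^0(K_Z+(m-1)L)=0$. It is surjective by Lemma~\ref{lem: restriction} if $m\geq2$, and by $H^1(K_Y)=0$ if $m=1$.

\begin{lem}\label{lem: two curves}
In the setting of Proposition~\ref{prop: rank one}, any two distinct irreducible curves $C_1,C_2\subset Z$ satisfy
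\[
\deg C_1+\deg C_2\geq\frac k2-1>\frac92.
\]
\end{lem}

\begin{proof}
Put $m=\deg(C_1+C_2)$. We may assume that $m<k-1$. As $Z$ is rational and $\rho(Z)=1$, there is a rational function $\varphi$ with $\divi\varphi=a_1C_1-a_2C_2$, where $a_i>0$ and $a_iC_i$ is Cartier. Choose a resolution $\pi\colon W\to Z$ on which $\varphi$ becomes a morphism to $\PP^1$. Let $\Xi$ be the reduced exceptional divisor, $F$ a connected component of a general fiber, and $\ell=\pi^*L\cdot F>0$. Since $F^2=0$ and $\pi_*F$ is ample, we have $\Xi\cdot F\geq1$.

Let $G$ be a component of $\Xi$ meeting $F$. Then $\varphi|_G$ is non-constant, so $\pi(G)\in C_1\cap C_2$. Let $u$ be a local equation of $a_2C_2$ at this point. The form $\frac{d\varphi}{\varphi}\wedge\frac{du}{u}$ has a simple pole along $G$. Near $\pi(G)$ on $Z$, it has at most simple poles along $C_1+C_2$ and no other poles. Computing canonical divisors with this form, we see that $G$ has coefficient at least $1$ in $\pi^*(K_Z+C_1+C_2)-K_W$. The strict transforms of $C_1$ and $C_2$ are disjoint from $F$. Therefore
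\[
0>(m+1-k)\ell\geq(K_W+\Xi)\cdot F\geq-2+1.
\]
It follows that $(K_W+\Xi)\cdot F=-1$ and $(k-m-1)\ell\leq1$.

Let $B_W$ be the strict transform of $B$. Since $(Z,B)$ is lc,
\[
0<\ell\leq(K_W+\Xi+B_W)\cdot F=B_W\cdot F-1.
\]
Hence $k\ell\geq B_W\cdot F\geq2\geq2(k-m-1)\ell$, which gives $m\geq\frac k2-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: rank one}]
There are four steps.

\medskip
\noindent\textbf{Step 1}. We show that $g=0$.

Suppose that $g\geq1$. By \eqref{eq: plurigenera} there is a divisor $D\in|L|$. Let $C$ be a component of $D$. By Lemma~\ref{lem: two curves}, every other irreducible curve has degree greater than $\frac72$. So every member of $|3L|$ is a multiple of $C$, and \eqref{eq: plurigenera} gives
\[
1=h^0(3L)\geq5(g-1)+\sum_i\big\lfloor3(1-\tfrac1{n_i})\big\rfloor.
\]
As $L_Y\cdot E>0$, this forces $g=1$, $r=1$ and $n_1=2$. Thus $L\cdot B=\frac12$ and $h^0(4L)\geq2$. Some member of $|4L|$ then has a component other than $C$, so $k\leq12$ by Lemma~\ref{lem: two curves}.

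Since $L_Y$ is nef, $K_E$ has degree at least $-\frac12$ on each component of $E$. These degrees are integers with sum $0$, so they all vanish. The non-zero section of $K_E$ induced by $D$ therefore has no zeros, and $f^*D$ meets $E$ only at $p_1$. Consequently $f$ is an isomorphism over a neighborhood of $D$, and $D\cap B=\{f(p_1)\}$.

Let $o$ be any other point of $B$. Then $L$ is Cartier at $o$, and some $D'\in|4L|$ passes through $o$. Its components through $o$ differ from $C$, so they have degree greater than $\frac72$. Hence there is just one, it has multiplicity one, and it is smooth by \eqref{eq: tree}. As the Cartier divisor $D'$ is smooth at $o$, so is $Z$.

Thus $(Y,E)=(Z,B)$, and $\frac k2=B^2\in\frac12+\ZZ$ by \eqref{eq: E2}. So $k$ is an odd integer, which contradicts $11<k\leq12$.

\medskip
\noindent\textbf{Step 2}. We show that $B$ is irreducible and that $Z$ is Du Val outside $B$.

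Let $\pi\colon W\to Z$ be the minimal resolution and $\Delta=\pi_*^{-1}B+\Exc(\pi)$. Let $b$ be the number of components of $B$, and $\nu$ the number of singular points of $Z\setminus B$. Suppose that $\nu_0$ of these points are Du Val, and let $\Delta_0\leq\Delta$ be the part lying over them.

By Step 1, $\Delta$ is a simple normal crossing divisor consisting of $\nu+1$ disjoint trees of smooth rational curves. It has $\rho(W)-1+b$ components, so its topological Euler number is $\rho(W)+b+\nu$. That of $W$ is $\rho(W)+2$. The logarithmic tangent bundle $\Theta=T_W(-\log\Delta)$ therefore satisfies
\[
c_2(\Theta)=\chi_{\mathrm{top}}(W\setminus\Delta)=2-b-\nu.
\]

We have $\lceil\pi^*L\rceil=K_W+\Delta-\Delta_0$. Kawamata--Viehweg vanishing and \eqref{eq: no sections} give $\chi(2K_W+\Delta-\Delta_0)=0$. The divisor $\Delta_0$ consists of $\nu_0$ trees of $(-2)$-curves and is disjoint from $\Delta-\Delta_0$, so $\chi(2K_W+\Delta)=\frac12\Delta_0^2=-\nu_0$. By Serre duality, $\chi(\det\Theta)=-\nu_0$. Riemann--Roch for a bundle of rank two now yields
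\[
\chi(\Theta)=\chi(\sO_W)+\chi(\det\Theta)-c_2(\Theta)=(b-1)+(\nu-\nu_0).
\]
On the other hand,
\begin{align*}
H^0(\Theta)&=H^0\big(\Omega_W^1(\log\Delta)\otimes\sO_W(-K_W-\Delta)\big),\\
H^2(\Theta)^\vee&=H^0\big(\Omega^1_W(\log\Delta)\otimes\sO_W(K_W)\big).
\end{align*}
The divisors $K_W+\Delta\geq\pi^*L$ and $-K_W\geq-\pi^*K_Z$ are big, so both spaces are zero by Bogomolov--Sommese vanishing. Hence $\chi(\Theta)\leq0$, which means that $b=1$ and $\nu=\nu_0$.

\medskip
\noindent\textbf{Step 3}. Lemma~\ref{lem: RR} now applies to $(Y,E)$. Number the orbifold points so that $\theta_1\geq\theta_2\geq\cdots$. We show that $r\geq3$ and
\begin{equation}\label{eq: intervals}
\tfrac45>\theta_1\geq\tfrac34>\theta_2\geq\tfrac23>\theta_3\geq\tfrac35,\qquad\theta_i<\tfrac16\quad(i\geq4).
\end{equation}

We have $\chi(\sO_Y)=1$. For $1\leq j\leq10$, Kawamata--Viehweg vanishing and \eqref{eq: no sections} give $\chi(-jL_Y)=\chi(K_Y+jL_Y)=0$. Lemma~\ref{lem: RR} with $j=1$ reads
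\begin{equation}\label{eq: sum theta}
\sum_i\theta_i=2+L^2.
\end{equation}
For $2\leq j\leq10$ it reads $\sum\{j\theta_i\}=1+jL^2$. By \eqref{eq: sum theta}, this is equivalent to
\begin{equation}\label{eq: floors}
\sum_i\lfloor j\theta_i\rfloor=2j-1\qquad(2\leq j\leq10).
\end{equation}

Let $N(t)$ be the number of indices $i$ with $\theta_i\geq t$. This function is non-increasing, and the left side of \eqref{eq: floors} is $\sum_{a=1}^{j-1}N(\frac aj)$. The cases $j=2,3,4,6$ give in turn
\[
N(\tfrac12)=3,\qquad N(\tfrac13)+N(\tfrac23)=5,\qquad N(\tfrac14)+N(\tfrac34)=4,\qquad N(\tfrac16)+N(\tfrac56)=3.
\]
Hence $N=3$ on $[\frac16,\frac12]$, $N(\frac23)=2$, $N(\frac34)=1$ and $N(\frac56)=0$. The case $j=5$ becomes $N(\frac35)+N(\frac45)=3$. So \eqref{eq: intervals} follows once we exclude $\theta_1\geq\frac45$.

If $\theta_1\geq\frac45$, then $(\theta_1,\theta_2,\theta_3)\geq(\frac45,\frac23,\frac12)$ termwise. These lower bounds already contribute $7+6+4=17$ for $j=9$, and $8+6+5=19$ for $j=10$. Therefore $\theta_2<\frac7{10}$, $\theta_3<\frac59$, and $\theta_i<\frac19$ for $i\geq4$. Together with $\theta_1<\frac56$, this gives $\sum\lfloor7\theta_i\rfloor\leq5+4+3<13$, contrary to \eqref{eq: floors}.

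\medskip
\noindent\textbf{Step 4}. We show that $Y=Z$, $r=3$ and $(n_1,n_2,n_3)=(4,3,5)$.

By \eqref{eq: intervals}, we have $n_1\geq4$, $n_2\geq3$, $n_3\geq5$, and $n_i\geq7$ for $i\geq4$. Suppose that $f$ is not an isomorphism. Since $B$ is irreducible, some end component $E_0$ of the tree $E$ is $f$-exceptional. Then $0=L_Y\cdot E_0=-1+\sum_{p_i\in E_0}(1-\frac1{n_i})$, which is impossible because no order equals $2$. Thus $(Y,E)=(Z,B)$, this pair is plt, and $B\cong\PP^1$.

An irreducible curve $C$ of degree at most $10$ contains at most two of the $p_i$. Indeed,
\[
0>(K_Z+C)\cdot C=-2+\deg\Diff_C(0),
\]
and each $p_i\in C$ has coefficient at least $\frac23$ in the different: the coefficient is $1-\frac1{n_i}$ if $(Z,C)$ is plt at $p_i$, and is at least $1$ otherwise \cite[Theorem 3.36]{Kol13}.

By \eqref{eq: plurigenera} and the lower bounds for the $n_i$, there are divisors $D_m\in|mL|$ for $m=3,4,5$. The divisor $D_m$ passes through $p_i$ whenever $n_i\nmid m$. By Lemma~\ref{lem: two curves}, $D_3$ and $D_4$ have irreducible support, so each contains at most two of the $p_i$. Since $D_3$ contains every $p_i$ with $i\neq2$, we get $r=3$ and $n_2=3$. Then $D_4$ contains $p_2$ and $p_3$, so $n_1=4$.

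Now \eqref{eq: plurigenera} shows that $|2L|=\emptyset$. Also $\lfloor3L|_B\rfloor$ has degree $0$, so $D_3|_B=\sum\{3(1-\frac1{n_i})\}p_i$. The coefficient at $p_1$ is $\frac14$, the least possible intersection number of a curve with $B$ there. Hence $D_3$ is a prime divisor. It is not a component of $D_5$, because $|2L|=\emptyset$. The ample divisor $D_5$ is connected and meets $D_3$ at $p_1$. If they also met at $p_3$, the curve $\Supp(D_3+D_5)$ would contain a loop, contrary to \eqref{eq: tree}. So $p_3\notin D_5$, and $n_3=5$.

It follows from \eqref{eq: intervals} that $(\theta_1,\theta_2,\theta_3)=(\frac34,\frac23,\frac35)$. We obtain $L^2=\frac1{60}$ from \eqref{eq: sum theta} and $L\cdot B=\frac{13}{60}$ from \eqref{eq: adjunction}, so $k=13$. By Step 2, $L$ is Cartier away from $p_1,p_2,p_3$, and at these points its indices are $4,3,5$.
\end{proof}

\begin{rem}
The case $k=13$ occurs for Koll\'ar's example, the curve $x^3y+y^2z+z^2x=0$ in $\PP(3,4,5)$; see \cite[Example 1.2]{LS23}. It is shown in \cite{LS23} that there is no other example, but we do not need this.
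\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm: gap}]
Suppose that $K_X+tB$ is not pseudo-effective, where $t\in\{\frac{10}{11},\frac{12}{13}\}$. The minimal model program for the klt pair $(X,tB)$ gives a birational morphism $h\colon X\to Z$ onto a Mori fiber space. Put $B_Z=h_*B$. Then $Z$ is klt, $K_Z+B_Z$ is nef and big, and $(Z,B_Z)$ is lc by Lemma~\ref{lem: 5/6}.

If the base were a curve, a general fiber $F$ would satisfy $tB_Z\cdot F<2<B_Z\cdot F$. This is impossible, since $B_Z\cdot F$ is an integer. So $\rho(Z)=1$, and $B_Z\equiv k(K_Z+B_Z)$ with $k>\frac1{1-t}\geq11$. Proposition~\ref{prop: rank one} gives $k=13$. Hence $t\neq\frac{12}{13}$, which proves (1).

Now let $t=\frac{10}{11}$. Since $K_X+B$ is nef, the negativity lemma gives $K_X+B\leq h^*(K_Z+B_Z)$. By Proposition~\ref{prop: rank one}, every divisor $G$ that is exceptional over $X$ satisfies
\[
a(G,X,B)\geq a(G,Z,B_Z)\geq\tfrac15.
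\]
So all orbifold points on the nodal model of $(X,B)$ have order at most $5$. Applying (H3) to each connected component of its boundary, we see that $(K_X+B)\cdot B$ is zero or at least $\frac1{20}$. This proves (2).
\end{proof}

\section{The log canonical ring of a pair of volume \texorpdfstring{$\frac1{462}$}{1/462}}\label{sec: 462}

The following computation takes the place of the K3 surfaces in \cite{LL23}.

\begin{prop}\label{prop: ring}
Let $(Z,B)$ be an lc surface pair such that $Z$ is klt, $B$ is reduced, and $L=K_Z+B$ is nef and big. Suppose that $B\equiv11L$ and $L\cdot B=\frac1{42}$. Then
\[
R(Z,L)=\CC[x,y,z,w]/(z^2+y^3+x^7+xyw^2),
\]
where $x,y,z,w$ have degrees $6,14,21,11$ and the zero divisor of $w$ is $B$.
\end{prop}

\begin{proof}
As $B$ is nef and big, it is connected, and so is the boundary $E$ of the nodal model. By (H2), $E$ is a tree of smooth rational curves with three orbifold points $p_1,p_2,p_3$, of orders $2,3,7$. If $E$ were reducible, it would have at least two end components, and by nefness each would contain at least two orbifold points. So $E$ is irreducible. Thus $(Z,B)$ is itself nodal, and $B\cong\PP^1$.

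Put $M=11L-B\equiv0$. The $\QQ$-divisor $M|_B$ has degree $0$, and the orders $2,3,7$ are pairwise coprime, so $M|_B$ is integral. Hence $\sO_B(\lfloor M|_B\rfloor)\cong\sO_B$. Since $B-M$ is nef and big, $H^1(M-B)=0$. By Lemma~\ref{lem: restriction}, $M$ has a non-zero section, so $M\sim0$. This gives $w\in H^0(11L)$ with zero divisor $B$.

Write $R=R(Z,L)$. The target of \eqref{eq: restriction} is zero for $m=1$, so Lemma~\ref{lem: restriction} gives
\[
R/(w)=S:=\bigoplus_{m\geq0}H^0\Big(\PP^1,\big\lfloor m(K_{\PP^1}+\tfrac12p_1+\tfrac23p_2+\tfrac67p_3)\big\rfloor\Big).
\]
We recall the classical description of $S$. In degrees $6,14,21$ it has elements $x,y,z$ with zero $\QQ$-divisors $\frac17p_3,\frac13p_2,\frac12p_1$. Every point of $\PP^1$ is the zero divisor of a linear combination of $x^7$ and $y^3$. Comparing zero divisors, we see that $x,y,z$ generate $S$, and that $z^2+y^3+x^7=0$ after rescaling.

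Lift $x,y,z$ to $R$. Together with $w$ they generate $R$. The only monomial of degree $42$ divisible by $w$ is $xyw^2$, so
\[
z^2+y^3+x^7+\lambda xyw^2=0
\]
for some $\lambda\in\CC$. This polynomial is irreducible and $R$ is a domain of dimension $3$, so it generates all relations.

The surface $\Proj R$ underlies the log canonical model of $(Z,B)$, so it is lc on the chart $w\neq0$. If $\lambda=0$, this chart is the quotient of $\{z^2+y^3+x^7=0\}\subset\CC^3$ by a group of order $11$ acting freely outside the origin. That singularity is not lc, because $\frac12+\frac13+\frac17<1$. Hence $\lambda\neq0$, and we rescale $w$ to make $\lambda=1$.
\end{proof}

\section{The minimal volume of non-klt stable surfaces}\label{sec: 825}

\subsection{The surface \texorpdfstring{$V$}{V}}

We first verify that the hypersurface found in \cite{LL23} attains the bound.

\begin{ex}\label{ex: V}
Let $H=x_3^2+x_1x_2^3+x_0^7x_1^4+x_0x_1^5x_2$, an irreducible polynomial of degree $86$, and let $V=\{H=0\}\subset\PP(6,11,25,43)$. The weights are pairwise coprime. So the chart $x_i\neq0$ of $V$ is the quotient of $\{H|_{x_i=1}=0\}\subset\CC^3$ by a cyclic group acting freely outside the origin. By \cite[Proposition 5.20]{KM98}, the lc and klt conditions can be tested on these affine hypersurfaces. At a singular point of one of them we have $x_3=0$, and there are two cases.
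\begin{itemize}
\item If $x_1\neq0$, we use the chart $x_3^2+x_2^3+x_0^7+x_0x_2=0$. At a singular point, $3x_2^3=7x_0^7=-x_0x_2$. The equation then gives $(1-\frac13-\frac17)x_0x_2=0$, so the point is the origin. It is an $A_1$-singularity.
\item If $x_1=0$, then $\partial H/\partial x_1=x_2^3$ vanishes, so the point is the origin of the chart $x_0=1$. This chart is the double cover of $\CC^2$ branched along the curve $D=\{x_1x_2^3+x_1^4+x_1^5x_2=0\}$, which has an ordinary quadruple point there. One blow-up shows that $(\CC^2,\frac12D)$ is lc but not klt at that point. The same then holds for the double cover.
\end{itemize}
Thus $V$ is normal and lc, and it is not klt. As $V$ is well formed, adjunction \cite[Section 6]{IF00} gives $\sO_V(K_V)=\sO_V(86-85)=\sO_V(1)$. Hence $K_V$ is ample, and
\[
K_V^2=\frac{86}{6\cdot11\cdot25\cdot43}=\frac1{825}.
\]
\end{ex}

\subsection{Proof of the main theorem}

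Let $X$ be as in Theorem~\ref{thm: main}, and assume that $v:=K_X^2\leq\frac1{825}$. By Example~\ref{ex: V}, it suffices to prove that $v=\frac1{825}$ and $X\cong V$.

\medskip
\noindent\textbf{Step 1}. We extract the lc places.

Let $f\colon(Y,E)\to(X,0)$ be the nodal model. Put $L=K_Y+E=f^*K_X$ and $e=-E^2$. Since $X$ is not klt, $E\neq0$. Each connected component of $E$ has negative self-intersection and is of a type listed in (H1). By \eqref{eq: E2}, its self-intersection lies in $\frac13\ZZ$ for the types $(3,3,3)$ and $(2,3,6)$, and in $\frac12\ZZ$ for the others. Hence $e\geq\frac13$.

If $e=\frac13$, then $E$ is connected of arithmetic genus $0$ and all orders divide $6$. The line bundle $\sO_E(6L|_E)$ then has Euler characteristic $1$, so Lemma~\ref{lem: restriction} gives
\begin{equation}\label{eq: P6}
H^0(6K_X)\neq0\quad\text{if }e=\tfrac13.
\end{equation}

\medskip
\noindent\textbf{Step 2}. We contract a curve at the nef threshold.

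Let $s$ be the largest number such that $P:=L-sE$ is nef. The divisor $K_Y$ is $f$-nef, hence $f$-semiample. So $K_Y+mL=(m+1)L-E$ is nef for $m\gg0$, and $s>0$. By Theorem~\ref{thm: gap}(1), $L-\frac1{13}E$ is pseudo-effective. Intersecting with $P$ gives $v\geq\frac{se}{13}$, whence
\[
s\leq\frac{39}{825}<\frac1{13}.
\]

Fix $s'\in(s,\frac1{13})$. The divisor $L-s'E$ is big, so it is negative on only finitely many irreducible curves. For $\sigma\in(s,s']$, every curve on which $L-\sigma E$ is negative is among these. Letting $\sigma$ tend to $s$, we find an irreducible curve $C$ with $P\cdot C=0$ and $E\cdot C>0$. Then $K_Y\cdot C<0$, and $C^2<0$ because $P$ is nef and big.

Let $h\colon Y\to Z$ be the contraction of $C$. Put $B=h_*E$ and $L_Z=K_Z+B$. We have
\[
P=K_Y+(1-s)E=h^*(K_Z+(1-s)B).
\]
So $(Z,(1-s)B)$ is klt, and $(Z,B)$ is lc by Lemma~\ref{lem: 5/6}. The divisor $L_Z=h_*L$ is nef and big. Since $L\cdot C=sE\cdot C>0$, its pullback is $Q:=h^*L_Z=L+aC$ with $a>0$. Therefore
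\[
Q\cdot P=L\cdot P=v,\qquad d:=L_Z\cdot B=Q\cdot E=aC\cdot E>0.
\]
By (H2), applied to the nodal model of $(Z,B)$, we have $d\geq\frac1{42}$.

\medskip
\noindent\textbf{Step 3}. We prove that $v=\frac1{825}$.

Put $k=11$ if $d<\frac1{20}$, and $k=13$ otherwise. Let
\[
N=L-\tfrac1kE=P-\left(\tfrac1k-s\right)E.
\]
By Theorem~\ref{thm: gap} for $(Z,B)$, the divisor $h_*N$ is pseudo-effective. Since $N\cdot C<0$, we have $N\geq h^*h_*N$, so $N$ is pseudo-effective too. Intersecting it with the nef divisors $P$ and $Q$ gives
\begin{equation}\label{eq: two inequalities}
0\leq P\cdot N=v-\frac{se}k,\qquad0\leq Q\cdot N=v-\left(\frac1k-s\right)d.
\end{equation}
Thus $s\leq\frac{kv}e$ and $\frac1k-s\leq\frac vd$. Adding these, we obtain
\[
825\leq\frac1v\leq\frac{k^2}e+\frac kd\leq
\begin{cases}
3\cdot13^2+20\cdot13=767&\text{if }k=13,\\
3\cdot11^2+42\cdot11=825&\text{if }k=11.
\end{cases}
\]
Hence $k=11$, $v=\frac1{825}$, $e=\frac13$ and $d=\frac1{42}$, and both inequalities in \eqref{eq: two inequalities} are equalities. The first of them gives $s=\frac1{25}$. Together they show that $h_*N=L_Z-\frac1{11}B$ is orthogonal to $L_Z$ and to $B$, and hence to itself. By the Hodge index theorem, $B\equiv11L_Z$.

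\medskip
\noindent\textbf{Step 4}. We prove that $X\cong V$.

By Proposition~\ref{prop: ring}, pushing forward sections gives an inclusion
\[
R(X,K_X)=R(Y,L)\subset R(Z,L_Z)=\CC[x,y,z,w]/(z^2+y^3+x^7+xyw^2).
\]
Since $h^*(L_Z-\frac1{25}B)=P\leq L$, a section of $mL_Z$ belongs to $R(X,K_X)$ if it vanishes to order at least $\frac m{25}$ along $B$. This applies to $w$, $wy$ and $w^2z$, whose degrees are $11$, $25$ and $43$. The section $x$ spans $H^0(6L_Z)$, so it belongs to $R(X,K_X)$ by \eqref{eq: P6}. These four sections satisfy
\[
H(x,w,wy,w^2z)=w^4(z^2+y^3+x^7+xyw^2)=0,
\]
and they generate the fraction field of $R(Z,L_Z)$. Hence they generate a graded subring of $R(X,K_X)$ isomorphic to $\CC[x_0,x_1,x_2,x_3]/(H)$, and define a birational map $X\dashrightarrow V$.

Let $A$ and $A'$ be the pullbacks of $K_X$ and $K_V$ to a common resolution. For sufficiently divisible $m$, the degree $m$ part of the subring is a linear subsystem of $|mA|$ with moving part in $|mA'|$. So $A\sim_\QQ A'+G$ with $G\geq0$. Now
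\[
0=A^2-A'^2=A\cdot G+A'\cdot G,
\]
and both $A$ and $A'$ are nef. Thus $A\cdot G=A'\cdot G=0$, and $G^2=0$. The Hodge index theorem gives $G=0$. So $X$ and $V$ are ample models of the same divisor, and $X\cong V$. \qed

\subsection{A variant for pairs}

The lower bound for pairs in \cite[Theorem 1.4]{LS23} now also has a proof without a computer.

\begin{cor}
Let $(X,B)$ be an lc surface pair such that $B$ is reduced and non-zero and $K_X+B$ is ample. Then $(K_X+B)^2\geq\frac1{462}$.
\end{cor}

\begin{proof}
Let $(Y,E)$ be the nodal model, $L=K_Y+E$, and $d=L\cdot E$. By (H2), $d\geq\frac1{42}$. Intersect $L$ with the pseudo-effective divisors of Theorem~\ref{thm: gap}. This gives $L^2\geq\frac d{11}\geq\frac1{462}$ if $d<\frac1{20}$, and $L^2\geq\frac d{13}\geq\frac1{260}$ otherwise.
\end{proof}

\end{document}
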